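# Coexistence of strongly competing species in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady states of k strongly competing Lotka–Volterra species with symmetric competition rates and homogeneous boundary conditions. The dimension, the domain and k are arbitrary. We prove that a segregated state containing all k species exists if and only if the habitat can be divided into k parts, the i-th of which can sustain species i. For Dirichlet or periodic conditions, we show that every nondegenerate segregated state, whatever its junctions, is the limit of a unique family of Lotka–Volterra steady states, and we determine their stability. For an open dense set of growth rates all nonzero segregated states are nondegenerate, so the same criterion decides coexistence at large finite competition. An example shows that this last statement can fail without genericity.

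## 1. Introduction

### 1.1 The problem

Let $N,k\ge2$. We consider three settings.

- **(D)** $\Omega\subset\mathbb R^N$ is bounded, open and connected, and $H=H^1_0(\Omega)$.
- **(P)** $\Omega$ is a flat torus, and $H=H^1(\Omega)$.
- **(N)** $\Omega\subset\mathbb R^N$ is a bounded connected Lipschitz domain, and $H=H^1(\Omega)$.

We study weak solutions $0\le u_i\in H\cap L^\infty$ of
$$-\Delta u_i=f_i(x,u_i)-\kappa u_i\sum_{j\ne i}b_{ij}u_j,\qquad i=1,\dots,k,\tag{LV}$$
where $b_{ij}=b_{ji}>0$ and $f_i(x,s)=a_i(x)s-h_i(x,s)$, with $a=(a_i)\in C(\bar\Omega)^k$. We assume that $h_i$ and $\partial_sh_i$ are continuous on $\bar\Omega\times[0,\infty)$ and vanish at $s=0$, that $h_i>0$ for $s>0$, and that $h_i/s\to\infty$ uniformly as $s\to\infty$. The classical case is $h_i=s^2$.

Write $|V|=\sum_i|v_i|$ and $\hat v_i=v_i-\sum_{j\ne i}v_j$, and let $\|V\|$ be the $L^2$ norm of $|V|$. As $\kappa\to\infty$, solutions accumulate on the set $\mathcal S(a)$ of *segregated states*. These are the $U\in(H\cap L^\infty)^k$ with $u_i\ge0$, $u_iu_j=0$ for $i\ne j$, and
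$$-\Delta u_i\le f_i(x,u_i),\qquad-\Delta\hat u_i\ge f_i(x,u_i)-\sum_{j\ne i}f_j(x,u_j).\tag{1.1}$$
Inequalities are tested against nonnegative elements of $H$. A state is *full* if no component vanishes identically.

We say that the species *coexist robustly* if, for some $\eta>0$ and all large $\kappa$, (LV) has a solution with $\min_i\|u_i\|\ge\eta$. Positivity alone is too weak a notion. For identical logistic species with $b_{ij}=1$ and one-species state $\theta$, the solution $u_i=\theta/(1+(k-1)\kappa)$ is positive but dies out as $\kappa\to\infty$.

### 1.2 Previous results

For $k=2$, (1.1) is a scalar equation for $u_1-u_2$. Dancer and Du [7] used this to relate coexistence to the Fučík spectrum and to lift nondegenerate limit solutions to (LV). Dancer and Guo [9] studied uniqueness and stability.

For $k\ge3$ there is no scalar reduction, and several species can meet at a junction. The passage from (LV) to (1.1) and the regularity of the limit are well understood [2, 5, 6, 15, 17]. Dancer, Wang and Zhang [10] linearized the limit problem and proved convergence of the parabolic system under nondegeneracy hypotheses.

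Existence under homogeneous boundary conditions has been known only in special situations.

- Dancer and Du [8] treated three species in certain parameter ranges.
- Conti and Felli [3] singled out the existence of a full state as a major problem. They solved it, and proved robust coexistence, for $k$ balls joined by thin corridors under a nondegeneracy assumption. They later showed that global energy minimization cannot give coexistence of identical species [4].
- Li and Terracini [12] recently solved the *converse problem*, that of lifting a segregated state to (LV), on an interval and for radial solutions in a ball. They allow asymmetric $b_{ij}$. In these geometries there are no junctions.

### 1.3 New results

Define
$$\Lambda(a)=\inf\Big\{\max_i\frac{\int|\nabla\varphi_i|^2-a_i\varphi_i^2}{\int\varphi_i^2}\ :\ \varphi_i\in H\setminus\{0\},\ \varphi_i\varphi_j=0\ (i\ne j)\Big\}.$$

**Theorem 1 (coexistence criterion).** *In each of the settings (D), (P), (N), the set $\mathcal S(a)$ contains a full state if and only if $\Lambda(a)<0$.*

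In (D) with $a_i\equiv\lambda$, the condition says that $\lambda$ exceeds the (relaxed) spectral minimal $k$-partition energy of [11]. For example, by Sundqvist's theorem [14], three species have a full state in the unit disc exactly when $\lambda>j_{3/2,1}^2\approx20.19$.

Now let $U\in\mathcal S(a)\setminus\{0\}$. Call $x\in\Omega$ *regular* if there is a pair $i\ne j$ such that all other components vanish near $x$, and $\phi=u_i-u_j$ satisfies $(\phi(x),\nabla\phi(x))\ne0$. Here $\phi$ is $C^1$ near $x$ by (1.1). Let $Z$ be the relatively closed set of nonregular points, and put $\omega_i=\{u_i>0\}\setminus Z$. We shall prove that $Z$ has zero capacity and that the open sets $\omega_i$ cover almost all of $\Omega$.

A *chart* is a ball $B\Subset\Omega\setminus Z$ with a pair $i\ne j$ such that all other components vanish in $B$. On a chart put $\sigma=\chi_{\omega_i}-\chi_{\omega_j}$. Let
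$$H_U=\{w\in L^2(\Omega):\ |w|\in H,\ \sigma w\in H^1_{\rm loc}(B)\text{ for every chart }B\}.$$
Let $\mathcal L_U$ be the self-adjoint operator with form domain $H_U$ and quadratic form
$$\sum_i\int_{\omega_i}|\nabla w|^2-\partial_sf_i(x,u_i)w^2.$$
We call $U$ *nondegenerate* if $\ker\mathcal L_U=0$. Its *Morse index* is the number of negative eigenvalues of $\mathcal L_U$.

**Theorem 2 (converse problem).** *Assume (D) or (P), and let $U\in\mathcal S(a)\setminus\{0\}$ be nondegenerate. There is $\delta>0$ such that the following hold for all large $\kappa$.*

*(a) (LV) has exactly one solution $U^\kappa$ with $\|U^\kappa-U\|\le\delta$, and $U^\kappa\to U$ in $H^k$. Its $i$-th component is positive if $u_i\not\equiv0$ and zero otherwise.*

*(b) The linearization of (LV) at $U^\kappa$ has no eigenvalue on the imaginary axis. Its number of unstable eigenvalues, with algebraic multiplicity, equals the Morse index of $U$.*

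*(c) If $U$ is full, a positive solution within distance $\delta$ of $U$ exists for every matrix $(b'_{ij})$, symmetric or not, in a neighbourhood of $(b_{ij})$ independent of $\kappa$.*

**Theorem 3 (generic habitats).** *Assume (D) or (P). There is an open dense set $\mathcal G\subset C(\bar\Omega)^k$ such that, for $a\in\mathcal G$, the set $\mathcal S(a)$ is finite and its nonzero elements are nondegenerate. For such $a$:*

*(a) for small $\eta>0$ and $\kappa\ge\kappa(\eta)$, the map $U\mapsto U^\kappa$ is a bijection from $\mathcal S(a)\setminus\{0\}$ onto the solutions of (LV) of norm at least $\eta$;*

*(b) the species coexist robustly if and only if $\Lambda(a)<0$.*

**Theorem 4 (genericity is needed).** *Let $k=3$ and $f_i=a_is-s^2$, with constants $a_i>0$ such that*
$$(a_1-a_2)b_{12}^{-2/3}+(a_2-a_3)b_{23}^{-2/3}+(a_3-a_1)b_{31}^{-2/3}\ne0.\tag{1.2}$$
*There is a flat torus on which $\Lambda(a)<0$, but no full state is a limit of solutions of (LV) along any sequence $\kappa_n\to\infty$.*

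We do not prove Theorems 2 and 3 in the setting (N), which would require an analysis of the interfaces at $\partial\Omega$.

## 2. A fixed point formulation

Let $a$ range over a bounded set. Fix $S>1$ with $f_i<0$ for $s\ge S-1$, and $M\ge1$ with $|\partial_sf_i|\le M$ on $[0,S]$. Put $A=-\Delta+M$, with inner product $\langle\cdot,\cdot\rangle_A$ and norm $\|\cdot\|_A$ on $H$. Let $\mathcal X$ be the set of nonnegative $V\in H^k$ with $v_iv_j=0$ for $i\ne j$.

We use two elementary facts repeatedly.

- **(E1)** By the Sobolev and Hölder inequalities, $\|w\chi_E\|\le C|E|^\alpha\|w\|_A$ for some $\alpha>0$.
- **(E2)** If $K$ is compact on $L^2$ and the multipliers $\theta_n$ are uniformly bounded and tend to $0$ in measure, then $K\theta_n\to0$ in operator norm. This follows by taking adjoints.

Suppose that $V\ge0$ is bounded and that $W\in H^k$, possibly complex, solves
$$Aw_i+\sum_{j\ne i}r_{ij}=e_i\in L^2,\qquad r_{ij}=\kappa b_{ij}(v_jw_i+v_iw_j).\tag{2.1}$$
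Let $\varsigma_i=\overline{w_i}/|w_i|$, with $\varsigma_i=0$ where $w_i=0$. We have $r_{ij}=r_{ji}$ and $\operatorname{Re}((\varsigma_i+\varsigma_j)r_{ij})\ge0$. Kato's inequality therefore gives
$$A|W|\le\sum_i\operatorname{Re}(\varsigma_ie_i),\tag{2.2}$$
$$A|w_i|+\kappa\sum_{j\ne i}b_{ij}v_j|w_i|\le\operatorname{Re}(\varsigma_ie_i)+C\kappa v_i|W|.\tag{2.3}$$
Such uses of the symmetry of $b_{ij}$ go back to [17, 10]. The minimizing property (d) below is a version of a result of [17].

**Lemma 2.1.** *Let $0\le G\in L^\infty(\Omega)^k$. For $\kappa<\infty$ the system $Av_i+\kappa v_i\sum_{j\ne i}b_{ij}v_j=G_i$ has a unique nonnegative solution $R_\kappa G$. There is a unique $V=R_\infty G\in\mathcal X$ with*
$$A\hat v_i\ge\hat G_i,\qquad\|v_i\|_A^2\le\int\hat G_iv_i.\tag{2.4}$$
*For $0<\kappa\le\infty$:*

*(a) $V=R_\kappa G$ satisfies $Av_i\le G_i$, $A\hat v_i\ge\hat G_i$ and $v_i\le\|G_i\|_\infty/M$;*

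*(b) $\big\||R_\kappa G-R_\kappa\tilde G|\big\|_A\le\|G-\tilde G\|$;*

*(c) $R_\kappa\to R_\infty$ in $L^2$ as $\kappa\to\infty$, uniformly for $G$ bounded in $L^\infty$;*

*(d) if $V=R_\infty G$ and $\mathcal E_G(Y)=\sum_i\big(\frac12\|y_i\|_A^2-\int G_i\hat y_i\big)$, then*
$$\mathcal E_G(Y)-\mathcal E_G(V)\ge\tfrac12\big\||Y-V|\big\|_A^2\qquad\text{for all }Y\in\mathcal X.$$

*Proof.* Let $\kappa<\infty$. Existence follows from Schauder's theorem, by freezing the $v_j$, $j\ne i$, in the $i$-th equation. The difference of two solutions satisfies (2.1), with their average in place of $V$. Testing (2.2) with $|W|$ gives (b) and uniqueness. With $\mu_{ij}=\kappa b_{ij}v_iv_j$ we have
$$0\le\mu_{ij}\le G_i-Av_i,\qquad A\hat v_i-\hat G_i=\sum_{j,l\ne i,\ j\ne l}\mu_{jl}.\tag{2.5}$$
This gives (a).

Suppose that $V\in\mathcal X$ satisfies (2.4). Since $Y$ and $V$ are segregated and $\sum G_i\hat y_i=\sum\hat G_iy_i$,
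$$\tfrac12\big\||Y-V|\big\|_A^2=\sum_i\Big(\tfrac12\|y_i\|_A^2+\tfrac12\|v_i\|_A^2-\langle\hat v_i,y_i\rangle_A\Big)\le\mathcal E_G(Y)-\mathcal E_G(V).$$
This proves (d) and uniqueness for $\kappa=\infty$.

Now let $\kappa_n\to\infty$, let $G^n\to G$ weakly-$*$ in $L^\infty$, and put $V^n=R_{\kappa_n}G^n$. Along a subsequence, $V^n\rightharpoonup V$ in $H^k$. By (2.5), the $\mu^n_{ij}$ are bounded in $H^*$. Testing them with $v_i^n$ shows that $V\in\mathcal X$.

Testing $Av_l^n\le G_l^n$ with $(v_l^n-v_l)^+$ shows that $\zeta^n=\sum_l(v_l^n-v_l)^+$ tends to $0$ strongly in $H$. For distinct $i,j,l$ we have $\min(v_i^n,v_j^n,v_l^n)\le\zeta^n$, so
$$\kappa_n\int v_i^nv_j^nv_l^n\le C\|\zeta^n\|_A\to0.$$
Testing the identity in (2.5) with $(\hat v_i^n)^+\le v_i^n$ and passing to the limit gives the second inequality in (2.4). The first passes to the limit directly.

Thus $R_\infty G$ exists and $R_{\kappa_n}G^n\to R_\infty G$. A diagonal argument gives $R_\infty G^n\to R_\infty G$ as well, which proves (c). Properties (a) and (b) pass to the limit. ∎

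Put $[s]=\min(s^+,S)$ and $F_i(x,s)=f_i(x,[s])+M[s]$. The function $F_i$ is nondecreasing and $2M$-Lipschitz in $s$, and $0\le F_i\le2M[s]$. Write $F(V)=(F_i(x,v_i))_i$, or $F^a(V)$ to display $a$, and define
$$T_\kappa=R_\kappa\circ F\quad\text{on }L^2(\Omega)^k.$$
These maps are $2M$-Lipschitz, have precompact range, and converge uniformly to $T_\infty$.

Testing with $(u_i-S+1)^+$ shows that solutions, states and fixed points all satisfy $u_i\le S-1$. So the fixed points of $T_\kappa$ are the solutions of (LV), and those of $T_\infty$ form $\mathcal S(a)$.

**Corollary 2.2.** *Let $a^n\to a$ and $\kappa_n\to\infty$, where $\kappa_n=\infty$ is allowed. Any corresponding sequence of solutions or states has a subsequence converging in $H^k$ to some $U\in\mathcal S(a)$.*

*Proof.* Convergence in $L^2$ follows from the properties of $T_\kappa$. It is strong in $H$ because $\|v_i^n\|_A^2\le\int F_i^{a^n}(x,v_i^n)v_i^n\to\|u_i\|_A^2$. ∎

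## 3. Removing third species from an interface

The next lemma is a version of the clean-up lemmas of [2] and [10]. We give one proof for finite and infinite $\kappa$.

**Lemma 3.1.** *Let $B$ be a ball centred at $x_0$. Let $\phi_n,z_n\in H^1(B)$, $z_n\ge0$, $|g_n|\le C$ and $\kappa_n\to\infty$. Suppose that $\nu_n=\Delta z_n+Cz_n$ satisfies*
$$\pm(\Delta\phi_n-g_n)\le\nu_n,\qquad\kappa_n|\phi_n|z_n\le\nu_n.$$
*If $\kappa_n=\infty$, the last condition means $\phi_nz_n=0$. Suppose that $z_n\to0$ and $\phi_n\to\phi$ in $L^1(B)$, with $(\phi(x_0),\nabla\phi(x_0))\ne0$. Then $z_n\le\kappa_n^{-2}$ in a fixed neighbourhood of $x_0$ for large $n$.*

*Proof.* Since $\nu_n\ge0$, the local maximum principle gives $z_n\to0$ locally uniformly. Also $\Delta\phi\in L^\infty$, so $\phi\in C^1$. Choose $r_0\le1$ and $c>0$ so that on $B_{2r_0}(x_0)\Subset B$ either $|\phi|\ge3c$, or $\partial_e\phi\ge3c$ for a unit vector $e$.

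Fix $y\in B_{r_0}(x_0)$. All balls below are centred at $y$, and all estimates are uniform in $y$. Put $r_m=4^{-m}r_0$ and $s_m=\sup_{B_{r_m}}z_n$. Let $\psi_m$ solve $\Delta\psi_m=g_n$ in $B_{r_m}$ with boundary values $\phi_n$. The maximum principle for $\pm(\phi_n-\psi_m)+z_n$ gives
$$|\phi_n-\psi_m|\le Cs_m\quad\text{in }B_{r_m}.$$
So the harmonic function $\psi_{m+1}-\psi_m$ has $C^1$ norm at most $Cs_m/r_m$ on $B_{r_{m+1}/2}$. Moreover $\psi_0\to\phi$ in $C^1(B_{r_0/2})$ as $n\to\infty$.

Suppose that $n$ is large and $\sum_{l<m}s_l/r_l$ is small. Then $|\psi_m|\ge c$ or $\partial_e\psi_m\ge c$ on $B_{r_m/2}$. In either case, for $\tau>0$,
$$\big|\{|\phi_n|\le\tau\}\cap B_{r_m/2}\big|\le C(\tau+s_m)r_m^{N-1}.$$
A cutoff function gives $\int_{B_{r_m/2}}|\phi_n|z_n\le C\kappa_n^{-1}r_m^{N-2}s_m$. Split $\int_{B_{r_m/2}}z_n$ according to whether $|\phi_n|\le\tau$, and take $\tau=(\kappa_nr_m)^{-1/2}$, or $\tau\to0$ if $\kappa_n=\infty$. The local maximum principle yields
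$$s_{m+1}\le Cs_m\big(s_m/r_m+(\kappa_nr_m^3)^{-1/2}\big).$$

For large $n$, induction now gives $s_m\le4^{-8m}s_0$, up to and including the first $m$ with $r_m<\kappa_n^{-1/4}$. This bound also keeps $\sum s_l/r_l\le2s_0/r_0$ small. At the last step, $s_m\le\kappa_n^{-2}s_0/r_0^8\le\kappa_n^{-2}$. If $\kappa_n=\infty$, the induction never stops, and $z_n=0$ a.e. in $B_{r_0}(x_0)$. ∎

## 4. The singular set has zero capacity

**Proposition 4.1.** *Let $U\in\mathcal S(a)\setminus\{0\}$ and $u=|U|$. Then $u>0$ a.e., and $Z$ has zero $H^1$-capacity.*

The first assertion and the bound $\dim Z\le N-2$ are known for smooth data [2, 15], but a dimension bound does not give zero capacity. For optimal partitions, Alper [1] proved that $\mathcal H^{N-2}(Z)$ is locally finite, using the method of Naber and Valtorta [13]. We use the same frequency pinching, and replace the covering arguments by an entropy computation.

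### Step 1. Almgren's frequency

Put $q=f_i(x,u_i)/u_i$ on $\{u_i>0\}$ and $q=0$ on $\{u=0\}$. Then $q$ is bounded, $-\Delta u_i\le qu_i$ and $-\Delta\hat u_i\ge q\hat u_i$. For compactly supported smooth functions $\eta$ and vector fields $\xi$,
$$\int\eta|\nabla u|^2+u\nabla u\cdot\nabla\eta=\int qu^2\eta,\tag{4.1}$$
$$\int|\nabla u|^2\operatorname{div}\xi-2D\xi\,\nabla u\cdot\nabla u+2qu\,\xi\cdot\nabla u=0.\tag{4.2}$$
For (4.1), test both inequalities with $\eta u_i$, where $\eta\ge0$. For (4.2), use Lemma 2.1(d) with $G=(q+M)U$ and $Y=U\circ(\mathrm{id}+t\xi)$.

For small balls $B_r=B_r(x)\Subset\Omega$, set
$$\mathsf H(x,r)=r^{1-N}\int_{\partial B_r}u^2,\qquad\mathsf D=r^{2-N}\int_{B_r}(|\nabla u|^2-qu^2),\qquad\mathsf N=\mathsf D/\mathsf H.$$
Poincaré's inequality gives $\mathsf D\ge-Cr^2\mathsf H$ and
$$r^{2-N}\int_{B_r}|\nabla u|^2+r^{-N}\int_{B_r}u^2+\mathsf H\le C(\mathsf D+\mathsf H).\tag{4.3}$$
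By (4.1)–(4.3),
$$\mathsf H'=2\mathsf D/r,\qquad \mathsf D'=2r^{2-N}\int_{\partial B_r}(\partial_ru)^2+O\big(r(\mathsf D+\mathsf H)\big).$$
Hence, where $\mathsf H>0$,
$$\mathsf N'=\frac2{r^N\mathsf H}\int_{\partial B_r}(r\partial_ru-\mathsf Nu)^2+O\big(r(\mathsf N+1)\big).\tag{4.4}$$

So $e^{Cr^2}(\mathsf N+1)$ is nondecreasing. Since $r(\log\mathsf H)'=2\mathsf N$, positivity of $\mathsf H$ at one radius implies positivity at all smaller radii. If $\mathsf H(x,r)=0$, testing with $u_i\chi_{B_r}$ gives $\mathsf D\le0$, and then $u=0$ in $B_r$ by (4.3). The interior of $\{u=0\}$ is therefore open and closed, hence empty. Thus $\mathsf H>0$ always.

For $x$ in a compact set and small $t\le\rho$, the frequency is bounded and
$$C^{-1}(t/\rho)^C\le\frac{\mathsf H(x,t)}{\mathsf H(x,\rho)}\le C,\qquad\int_{B_\rho(x)}u^2\asymp\rho^N\mathsf H(x,\rho).\tag{4.5}$$
Define the bounded quantity
$$\beta(x,\rho)=\min_{c\in\mathbb R}\frac1{\rho^N\mathsf H(x,\rho)}\int_{B_\rho(x)}\big((y-x)\cdot\nabla u-cu\big)^2dy.$$
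For large $C$, the function $n(t)=\mathsf N'(t)+Ct$ dominates both $|\mathsf N'|$ and the first term on the right of (4.4), and it has bounded integral. Take $c=\mathsf N(\rho)$ and use $|\mathsf N(\rho)-\mathsf N(t)|^2\le C\int_t^\rho n$. This gives $\beta(x,\rho)\le C\int_0^\rho(t/\rho)^Nn(t)\,dt$. Therefore, for small $R$,
$$\int_0^R\beta(x,\rho)\frac{d\rho}\rho\le C.\tag{4.6}$$

### Step 2. Blow-ups

Let $U_{x,r}(y)=U(x+ry)/\mathsf H(x,r)^{1/2}$ and $u_{x,r}=|U_{x,r}|$. As $r\to0$, subsequences converge weakly in $H^1_{\rm loc}$ to a segregated $\bar U\ne0$ satisfying the inequalities with $q=0$. Comparing (4.1) for $U_{x,r}$ and $\bar U$ shows that the convergence is strong. By (4.4), $\bar U$ is homogeneous of degree $\gamma=\mathsf N(x,0^+)\ge0$.

At a density point of $\{u=0\}$ we would have $\bar U=0$. Hence $u>0$ a.e.

*If some blow-up at $x$ depends on one variable only, then $x$ is regular.* Indeed, if $\gamma=0$, then $\bar U$ is constant. If $\gamma>0$, the components are linear where they are positive, so $\bar U=\alpha y_1^+\mathbf e_i+\alpha'y_1^-\mathbf e_j$. The second inequality in (1.1) then forces $i\ne j$ and $\alpha=\alpha'$. In both cases, for a suitable pair, $\bar u_i-\bar u_j$ is a nonzero affine function and the other components vanish.

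Apply Lemma 3.1 with $\kappa_n=\infty$ to the rescalings of $\phi=u_i-u_j$ and $z=\sum_{l\ne i,j}u_l$. Its hypotheses hold because
$$\phi-z=\hat u_i,\qquad-\phi-z=\hat u_j.\tag{4.7}$$
So $z=0$ near $x$. The rescalings of $\phi$ then converge in $C^1$ near $0$, and $x$ is regular.

Now define a quadratic form on $\mathbb R^N$ by
$$Q_{x,r}(v)=\min_c\int_{B_1}(v\cdot\nabla u_{x,r}-cu_{x,r})^2.$$
Along a blow-up sequence it converges to the corresponding form of $\bar u$. If $v\cdot\nabla\bar u=c\bar u$, both sides vanish by homogeneity, so $\bar U$ is invariant in the direction $v$. For $x\in Z$, every limit form therefore has rank at least two.

It follows that $Z$ is a countable union of compact sets $\mathcal K$ with the following properties, for some $c,R>0$:

- $\operatorname{diam}\mathcal K\le R/2$, and Step 1 applies on $\mathcal K$ for radii up to $2R$;
- for $x\in\mathcal K$ and $r\le R$, the form $Q_{x,r}$ has two eigenvalues at least $c$.

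A compact set of positive capacity carries a probability measure in $H^{-1}(\mathbb R^N)$. So it suffices to show that no probability measure $\mu$ on $\mathcal K$ belongs to $H^{-1}$.

### Step 3. A covariance estimate

Let $X$ have law $\mu$, let $\Gamma$ be an independent standard Gaussian vector, and put $Y=X+r\Gamma$ for $r\le R/2$. Set $\Sigma=r^{-2}\operatorname{Cov}(X\mid Y)$. Let $\varepsilon(r)$ be the expected sum of the two smallest eigenvalues of $\Sigma$. We claim that
$$\int_0^{R/2}\varepsilon(r)\frac{dr}r<\infty.\tag{4.8}$$

Let $p=p(Y)$ be a measurably chosen nearest point of $\mathcal K$ to $Y$, and let $\rho=\min\{r(1+2|\Gamma|),R\}$. Then $B_r(p)\subset B_\rho(X)\subset B_{2\rho}(p)$. Let $\Pi$ be the orthogonal projection of $L^2(B_1)$ onto $u_{p,r}^\perp$. Restrict the integral defining $\beta(X,\rho)$ to $B_r(p)$ and use (4.5). This gives
$$\Big\|\Pi(y\cdot\nabla u_{p,r})-\Pi\Big(\frac{X-p}r\cdot\nabla u_{p,r}\Big)\Big\|_{L^2(B_1)}^2\le C(\rho/r)^C\beta(X,\rho).$$

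Given $Y$, the first term inside the norm is deterministic. The second has conditional variance $\operatorname{tr}(Q_{p,r}\Sigma)$, which is at least $c$ times the sum of the two smallest eigenvalues of $\Sigma$. A variance is at most the mean square distance to any constant, so
$$\varepsilon(r)\le C\,\mathbb E\big[(1+|\Gamma|)^C\beta(X,\rho)\big].$$
For fixed $X$ and $\Gamma$, (4.6) bounds $\int_0^{R/2}\beta(X,\rho)\,dr/r$ by $C+C\log(1+2|\Gamma|)$. This proves (4.8).

### Step 4. Entropy

Let $\varrho_r$ be the density of $Y$, and put
$$\operatorname{Ent}(r)=-\int\varrho_r\log\varrho_r,\qquad j(r)=r^2\int\frac{|\nabla\varrho_r|^2}{\varrho_r}.$$
Differentiating the convolution gives $r^2\nabla^2\log\varrho_r(Y)=\Sigma-I$. In particular $j=N-\mathbb E\operatorname{tr}\Sigma\in[0,N]$.

The standard identities for the first two derivatives of entropy along the heat flow (see [16]) read
$$r\operatorname{Ent}'=j,\qquad rj'=2j-2\,\mathbb E\operatorname{tr}(I-\Sigma)^2.$$
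Apply $(1-s)^2\ge1-2s$ to the two smallest eigenvalues of $\Sigma$. We get $\mathbb E\operatorname{tr}(I-\Sigma)^2\ge2-2\varepsilon$, and hence
$$r\operatorname{Ent}'\ge2-2\varepsilon+\tfrac12rj'.$$
Integrating and using (4.8), we find $\operatorname{Ent}(r)\le2\log r+C$. By Jensen's inequality, $\int\varrho_r^2\ge e^{-\operatorname{Ent}(r)}\ge cr^{-2}$. Plancherel's theorem now gives
$$\infty=\int_0^{R/2}r\int\varrho_r^2\,dy\,dr\le C\int\frac{|\mathcal F\mu(\xi)|^2}{1+|\xi|^2}\,d\xi,$$
where $\mathcal F$ is the Fourier transform. So $\mu\notin H^{-1}$, and Proposition 4.1 is proved. ∎

## 5. Proof of Theorem 1

If $U$ is full, testing (1.1) with $u_i$ gives $\int|\nabla u_i|^2<\int a_iu_i^2$ for every $i$. So $\Lambda(a)<0$.

Conversely, assume $\Lambda(a)<0$, and write $T=T_\infty$.

**A Lyapunov function.** Let $\Phi_i(x,s)=\int_0^sF_i(x,t)\,dt$. On $\mathcal X$ define
$$J(V)=\sum_i\Big(\tfrac12\|v_i\|_A^2-\int\Phi_i(x,v_i)\Big).$$
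Then $J$ is bounded below, and $J(V)\ge-M\|V\|^2$.

The function $\Phi_i$ is convex on $\mathbb R$. For $V\in\mathcal X$, the functions $\Phi_i$ and $F_i$ take the same values at $v_i$ and at $\hat v_i$. Hence, for $Y,V\in\mathcal X$,
$$\Phi_i(x,y_i)\ge\Phi_i(x,v_i)+F_i(x,v_i)(\hat y_i-\hat v_i).$$
So $J(Y)-J(V)\le\mathcal E_{F(V)}(Y)-\mathcal E_{F(V)}(V)$. By Lemma 2.1(d),
$$J(TV)\le J(V)-\tfrac12\|TV-V\|^2.\tag{5.1}$$
By Lemma 2.1(a) we also have
$$\|(TV)_i\|\le\|(TV)_i\|_A\le2M\|v_i\|.\tag{5.2}$$

**Some orbit is balanced at any given time.** Choose bounded $\varphi_i\ge0$ in $H$ with $\varphi_i\varphi_j=0$ and $\int|\nabla\varphi_i|^2-a_i\varphi_i^2<0$. For $t$ in the standard simplex of $\mathbb R^k$, let $V_t=\epsilon(t_i\varphi_i)_i$. For small $\epsilon$, we have $J(V_t)\le-c<0$ for all $t$. By (5.1), $\|T^nV_t\|\ge c_0>0$ for all $n$ and $t$.

By (5.2), the continuous map
$$t\mapsto\Big(\|(T^nV_t)_i\|\Big/\sum_j\|(T^nV_t)_j\|\Big)_i$$
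sends each face of the simplex into itself. By Brouwer's theorem it is onto. Put $\mu(V)=\min_i\|v_i\|$. Taking a preimage $t_n$ of the barycentre gives
$$\mu(T^nV_{t_n})\ge c_0/k\qquad\text{for every }n.\tag{5.3}$$

**Without a full state, the rarest species dies out.** Suppose that no full state exists. We claim that for some $\delta>0$,
$$V\in\mathcal X,\quad\|V\|\ge c_0,\quad\|TV-V\|\le\delta\quad\Longrightarrow\quad\mu(TV)\le\tfrac12\mu(V).\tag{5.4}$$
Otherwise, take counterexamples $V^n$ with $\|TV^n-V^n\|\to0$. Along a subsequence, $V^n$ and $TV^n$ converge to a state $U\ne0$, and $\mu(V^n)=\|v_j^n\|$ for a fixed $j$. Since $U$ is not full, $u_j=0$.

On the set $\{(TV^n)_j>0\}$ we have $|TV^n-U|\ge u$. Since $u>0$ a.e., the measure of this set tends to $0$. By (E1) and (5.2), $\|(TV^n)_j\|\le o(1)\|v_j^n\|$. This contradiction proves (5.4).

By (5.1), each orbit $(T^nV_t)_n$ has at most $n_0$ steps longer than $\delta$, where $n_0$ is independent of $t$. By (5.2) and (5.4),
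$$\mu(T^nV_t)\le C(4M)^{n_0}2^{-n}\qquad\text{for all }t.$$
This contradicts (5.3). ∎

## 6. Linearization, uniformly in κ

From now on assume (D) or (P). Fix $U\in\mathcal S(a)\setminus\{0\}$, and put
$$\iota w=(w\chi_{\omega_i})_i,\qquad\iota^*W=\sum_iw_i\chi_{\omega_i},\qquad W_\perp=W-\iota\iota^*W.$$
Thus $U=\iota u$, and $W_\perp$ records each species outside its own territory.

**Lemma 6.1.** *With the norm $\big\||w|\big\|_A$, the set $H_U$ is a Hilbert space compactly embedded in $L^2$. Its elements with compact support in $\Omega\setminus Z$ are dense.*

*Proof.* By Proposition 4.1, $H=H^1_0(\Omega\setminus Z)$. In a chart, $|\nabla|w||=|\nabla(\sigma w)|$ a.e. For $w,w'\in H_U$, the function $|w+w'|$ lies in $H^1(\Omega\setminus Z)$ and is dominated by $|w|+|w'|$, so it lies in $H$. Thus $H_U$ is linear, and completeness is checked in charts. Compactness follows from Rellich's theorem in charts and (E1).

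For density, take $0\le\eta_n\in C_c^\infty(\Omega\setminus Z)$ converging to $|w|$ in $H$. Let $w_n$ be $w$ truncated between $-\eta_n$ and $\eta_n$. Then $w_n\in H_U$, and $|w-w_n|=(|w|-\eta_n)^+\to0$ in $H$. ∎

Let $A_U$ be the operator of this Hilbert norm. By density and a partition of unity, $w\in H_U$ solves $A_Uw=e$ if and only if $A(\sigma w)=\sigma e$ in a chart around each regular point. Put
$$\mathsf m=M+\partial_sf_i(x,u_i)\ \text{ on }\omega_i,\qquad K=A_U^{-1}\mathsf m.$$
Then $\mathcal L_U=A_U-\mathsf m$, the operator $K$ is compact on $L^2$, and $U$ is nondegenerate exactly when $I-K$ is invertible.

**Lemma 6.2.** *Let $|W^n|$ be bounded in $H$, let $W^n_\perp\to0$ in measure, and let $e^n$ be bounded in $L^2$. Suppose that each regular point lies in a chart where, for large $n$,*
$$A(w_i^n-w_j^n)=\sigma e^n+o(1)\quad\text{in }L^1_{\rm loc}.$$
*Then $\|W^n-\iota A_U^{-1}e^n\|\to0$.*

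*Proof.* Pass to a subsequence with $e^n\rightharpoonup e$. In each such chart, $w_i^n-w_j^n$ and its Laplacian are bounded in $L^1_{\rm loc}$, so $w_i^n-w_j^n$ is precompact in $L^1_{\rm loc}$. Along a further subsequence, $W^n\to\iota w$ a.e., and in $L^2$ by (E1). We have $|w|\in H$ and $A(\sigma w)=\sigma e$ in the charts. So $w\in H_U$ and $w=A_U^{-1}e=\lim A_U^{-1}e^n$. ∎

Call $V$ *admissible with data* $(\kappa,a',g)$ if $0\le g\le2MS$ and
$$V=R_\kappa\big(\iota g+F^{a'}(V)_\perp\big).$$
Every solution or state with growth rates $a'$ is admissible, with $g=\iota^*F^{a'}(V)$.

Suppose that admissible $V^n$ converge to $U$ in $L^2$, with $\kappa_n\to\infty$. Then every regular point lies in a chart where, for large $n$,
$$v_l^n\le C\kappa_n^{-2}\qquad(l\ne i,j).\tag{6.1}$$
Indeed, in a chart the sources satisfy $0\le G_l\le2Mv_l$ for $l\ne i,j$. Put $\phi=v_i-v_j$ and $z=\sum_{l\ne i,j}v_l$. By (4.7), Lemma 2.1(a) and the equations,
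$$\pm(\Delta\phi-M\phi+G_i-G_j)\le\Delta z+Mz,\qquad\kappa(\min b)|\phi|z\le\Delta z+Mz.$$
So Lemma 3.1 applies.

**Lemma 6.3.** *Let $\kappa_n<\infty$ tend to $\infty$. Let $V^n\ge0$ be uniformly bounded, converge to $U$ in $L^2$, and satisfy (6.1). Let $W^n$ solve (2.1), with $E^n=(e_i^n)$ bounded in $L^2$. Then $|W^n|$ is bounded in $H$ and $\|W^n_\perp\|\to0$. If also $\|E^n_\perp\|\to0$, then*
$$\|W^n-\iota A_U^{-1}\iota^*E^n\|\to0.$$

*Proof.* We drop the index $n$. The bound follows from (2.2). For $j\ne i$, test (2.3) for $w_j$ with $0\le\eta\in C_c^\infty(\omega_i)$ and divide by $\kappa$:
$$\int\eta v_i|w_j|\le C/\kappa+C\|\eta v_j\|\to0.$$
Since $v_i\to u_i>0$ in measure on $\omega_i$, we get $W_\perp\to0$ in measure, and in $L^2$ by (E1).

Now take a chart $B$ as in (6.1) and $l\ne i,j$. On $B$, the functions $w_l$ and $e_l$ are components of $W_\perp$ and $E_\perp$. Testing (2.3) for $w_l$ with $0\le\eta\in C_c^\infty(B)$ gives
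$$\kappa\int\eta(v_i+v_j)|w_l|\le C\int_B\big(|w_l|+|e_l|+\kappa v_l|W|\big)\to0.$$
Together with (6.1), this shows that $r_{il},r_{jl}\to0$ in $L^1_{\rm loc}(B)$. The term $r_{ij}$ cancels in the equation for $w_i-w_j$. So Lemma 6.2 applies. ∎

**Proposition 6.4.** *For each $\epsilon>0$ there is $\delta>0$ with the following property. Let $1/\delta\le\kappa\le\infty$. Let $V,\tilde V$ be admissible with data $(\kappa,a',g)$ and $(\kappa,\tilde a',\tilde g)$, and lie within distance $\delta$ of $U$. Then*
$$\|V-\tilde V-\iota A_U^{-1}(g-\tilde g)\|\le\epsilon\big(\|g-\tilde g\|+\|a'-\tilde a'\|_\infty\big).$$

*Proof.* Consider sequences with $V,\tilde V\to U$ and $\kappa\to\infty$. Put
$$t=\|V-\tilde V\|+\|g-\tilde g\|+\|a'-\tilde a'\|_\infty.$$
It suffices to show that the left side is $o(t)$, since $\|V-\tilde V\|$ can then be absorbed. Let $G,\tilde G$ be the sources, and put $W=(V-\tilde V)/t$ and $E=(G-\tilde G)/t$. Then $E$ is bounded in $L^2$, $\iota^*E=(g-\tilde g)/t$, and
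$$|E_\perp|\le2M|W_\perp|+|\tilde V_\perp|.$$

If $\kappa<\infty$, then $W$ solves (2.1) with coefficient $(V+\tilde V)/2$. Lemma 6.3 gives first $W_\perp\to0$, hence $E_\perp\to0$, and then the claim.

If $\kappa=\infty$, then $|W|$ is bounded in $H$ by Lemma 2.1(b). The function $W_\perp$ vanishes outside $\{|V-U|\ge u\}\cup\{|\tilde V-U|\ge u\}$, a set whose measure tends to $0$. So $W_\perp,E_\perp\to0$ in $L^2$. By (6.1), the third species and their sources vanish in suitable charts. There Lemma 2.1(a) gives $A(w_i-w_j)=e_i-e_j$, and Lemma 6.2 applies. ∎

## 7. Proof of Theorem 2

For scalar $v\in L^2$, put $\mathsf F(v)=\iota^*F(\iota v)$. Then $\mathsf F(v)-\mathsf F(\tilde v)=\theta(v-\tilde v)$ with $\theta$ bounded. Since $0<u<S$ a.e., we can take $\theta\to\mathsf m$ in measure as $v,\tilde v\to u$. By (E2),
$$A_U^{-1}\big(\mathsf F(v)-\mathsf F(\tilde v)\big)=K(v-\tilde v)+o(\|v-\tilde v\|).\tag{7.1}$$

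**Uniqueness.** Let $V,\tilde V$ be solutions near $U$ with the same large $\kappa$, and put $w=\iota^*(V-\tilde V)$. Proposition 6.4 and (7.1) give $V-\tilde V=\iota Kw+o(\|w\|)$. Apply $\iota^*$ and invert $I-K$. We get $w=0$, and then $V=\tilde V$. The case $\kappa=\infty$ shows that $U$ is isolated in $\mathcal S(a)$.

**Existence.** We first solve for $V_\perp$. Let $\|v-u\|\le\eta$. On the closed convex set $\{Y=Y_\perp:\|Y\|\le\eta\}$, consider the compact map
$$Y\mapsto\big(T_\kappa(\iota v+Y)\big)_\perp.$$
For $V=T_\infty(\iota v+Y)$ we have $\big\||V-U|\big\|_A\le4M\eta$ and $|V_\perp|\le|V-U|\chi_{\{|V-U|\ge u\}}$. By (E1), $\|V_\perp\|=o(\eta)$, uniformly as $\eta\to0$.

So for small $\eta$ and $\kappa\ge\kappa(\eta)$, the map preserves the convex set. Schauder's theorem gives an admissible $V$ with data $(\kappa,a,\mathsf F(v))$ and $\|V-U\|\le5M\eta$. By Proposition 6.4 it is unique near $U$. Call it $\Psi_\kappa(v)$. Repeating the construction with smaller $\eta$ shows that $\Psi_\kappa(u)\to U$ as $\kappa\to\infty$.

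By Proposition 6.4 and (7.1), for small $\eta$ and large $\kappa$ the map
$$v\mapsto(I-K)^{-1}\big(\iota^*\Psi_\kappa(v)-Kv\big)$$
is $\frac12$-Lipschitz on $\{\|v-u\|\le\eta\}$. It moves $u$ by $o(1)$ as $\kappa\to\infty$. Hence it has a fixed point $v$, and $v\to u$.

Put $U^\kappa=\Psi_\kappa(v)$. Then $\iota^*U^\kappa=v$, so $U^\kappa=T_\kappa U^\kappa$. Corollary 2.2 upgrades the convergence $U^\kappa\to U$ to $H^k$. Nonzero components are positive by the strong maximum principle. If $u_i\equiv0$, the construction can be carried out with $y_i=0$, so $u_i^\kappa=0$. This proves (a).

**Stability.** The linearized operator is
$$(\mathcal A_\kappa W)_i=-\Delta w_i-\partial_sf_i(x,u_i^\kappa)w_i+\kappa\sum_{j\ne i}b_{ij}(u_j^\kappa w_i+u_i^\kappa w_j).$$
Unstable eigenvalues are those with negative real part. If $(\mathcal A_\kappa+2M)W=E$, then (2.2) gives $A|W|\le|E|$. By the Fredholm alternative, $\mathcal R_\kappa=(\mathcal A_\kappa+2M)^{-1}$ exists. It is compact and uniformly bounded.

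Apply Lemma 6.3 with right sides $e_i+(\partial_sf_i-M)w_i$. For bounded $E$ it gives $W_\perp\to0$. If $E=\iota e$, it also shows that $w=\iota^*W$ satisfies
$$w=A_U^{-1}\big(e+(\mathsf m-2M)w\big)+o(1).$$
Thus, in the splitting $W=\iota w+W_\perp$ and in operator norm,
$$\mathcal R_\kappa=\begin{pmatrix}(\mathcal L_U+2M)^{-1}+o(1)&O(1)\\o(1)&o(1)\end{pmatrix}.$$
Conjugate by $\operatorname{diag}(1,t_\kappa)$, with $t_\kappa\to\infty$ slowly. The result converges in norm to $(\mathcal L_U+2M)^{-1}\oplus0$. So in bounded regions the eigenvalues of $\mathcal A_\kappa$ converge to those of $\mathcal L_U$, with multiplicity.

It remains to exclude eigenvalues $\lambda_n$ of $\mathcal A_{\kappa_n}$ with $\kappa_n\to\infty$, $\operatorname{Re}\lambda_n\le0$ and $|\lambda_n|\to\infty$. Normalized eigenfunctions $W^n$ solve (2.1) with $\operatorname{Re}(\varsigma_ie_i)\le2M|w_i|$. The estimates in Lemma 6.3 used $e_i$ only through this quantity. Hence $|W^n|$ is bounded in $H$, $W^n_\perp\to0$, and in charts $\phi_n=w_i^n-w_j^n$ has $(\Delta+\lambda_n)\phi_n$ bounded in $L^1_{\rm loc}$.

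For a cutoff function $\eta$,
$$(\Delta+\lambda_n)(\eta\phi_n)=\eta(\Delta+\lambda_n)\phi_n+2\operatorname{div}(\phi_n\nabla\eta)-\phi_n\Delta\eta.$$
By scaling, the decaying fundamental solution of $\Delta+\lambda_n$ has $W^{1,1}$ norm $O(|\lambda_n|^{-1/2})$. So $\eta\phi_n\to0$ in $L^1$. Then $W^n\to0$ in measure, and in $L^2$ by (E1). This contradiction proves (b).

**Asymmetric perturbations.** Take $\delta<\min_i\|u_i\|$. Corollary 2.2 remains true for matrices $b^n\to b$, because the extra terms $(b^n_{ij}-b^n_{ji})\kappa_nv_iv_j$ in (2.5) tend to $0$ in $H^*$. So for $b'$ near $b$ and $\kappa$ large, there is no solution with $\|V-U\|=\delta$.

For fixed $\kappa$ and large $M'$, the solutions are the fixed points of the compact map
$$V\mapsto\Big((-\Delta+M')^{-1}\big(f_i(x,[v_i])+M'[v_i]-\kappa[v_i]\textstyle\sum_{j\ne i}b'_{ij}[v_j]\big)\Big)_i.$$
For $b'=b$, its only fixed point in the ball is $U^\kappa$. The map is differentiable there by (E2), and the fixed point is nondegenerate by (b). Its Leray–Schauder degree is therefore $\pm1$. Homotopy invariance proves (c). ∎

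## 8. Proof of Theorem 3

We adapt the Sard–Smale argument to a solution set that is known only to lie locally in a Lipschitz graph.

**Step 1: limits of kernels.** Let $a^n\to a$ and $U^n\in\mathcal S(a^n)$, with $U^n\to U\ne0$. Let $w^n\in\ker\mathcal L_{U^n}$ have norm one. We claim that a subsequence of $w^n$ converges in $L^2$ to an element of $\ker\mathcal L_U$.

By (6.1) and the local $C^1$ convergence of $u_i^n-u_j^n$, every regular point of $U$ lies in a ball that is a chart for $U$ and for $U^n$, when $n$ is large. Put $W^n=(w^n\chi_{\{u_i^n>0\}})_i$. Then $|W^n|$ is bounded in $H$, and $W^n_\perp\to0$ in measure. In these charts, $A(w_i^n-w_j^n)=\sigma\mathsf mw^n+o(1)$ in $L^1$. Lemma 6.2 gives $w^n-Kw^n\to0$. The claim follows because $K$ is compact.

Let $\mathcal D_\eta$ be the set of $a$ having a degenerate state of norm at least $\eta>0$. By the claim and Corollary 2.2, $\mathcal D_\eta$ is closed.

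**Step 2: $\mathcal D_\eta$ has empty interior.** Fix $a^0$. Consider the products $uw$, where $U\in\mathcal S(a^0)$, $\|U\|\ge\eta$, and $w\in\ker\mathcal L_U$ has norm one. By Step 1 they form a compact subset of $L^2$. It does not contain $0$, since $u>0$ a.e. So there is $\psi\in C_c^\infty(\Omega)^d$, for some $d$, such that
$$w\mapsto\int\psi\,uw\in\mathbb R^d\quad\text{is injective on }\ker\mathcal L_U\tag{8.1}$$
for all these $U$. Put $a_i^t=a_i^0+\psi\cdot t$ for $t\in\mathbb R^d$. By Step 1, there is $t_0>0$ such that (8.1) holds for all $U\in\mathcal S(a^t)$ with $\|U\|\ge\eta$ and $|t|\le t_0$.

Let $\mathcal Z$ be the compact set of such pairs $(t,U)$ with $U$ degenerate. We show that its projection to $\mathbb R^d$ has measure zero.

Fix $(t,U)\in\mathcal Z$. On $\mathbb R^d\times L^2(\Omega)^k$ define
$$\mathcal T(\tau,W)=W-\iota K\iota^*W-\iota A_U^{-1}(u\,\psi\cdot\tau).$$
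Let $\zeta$ be the difference of two points of $\mathcal Z$ that both tend to $(t,U)$. Proposition 6.4 and (E2) give $\mathcal T\zeta=o(\|\zeta\|)$. Since $\mathcal T$ has closed range,
$$\operatorname{dist}(\zeta,\ker\mathcal T)=o(\|\zeta\|).\tag{8.2}$$

The kernel consists of the pairs $(\tau,\iota w)$ with $\mathcal L_Uw=u\,\psi\cdot\tau$. Let $n=\dim\ker\mathcal L_U\ge1$. By (8.1) and the Fredholm alternative, the possible $\tau$ form a subspace of dimension $d-n<d$. Hence $\dim\ker\mathcal T=d$.

By (8.2), projection onto $\ker\mathcal T$ is bi-Lipschitz on a compact neighbourhood of $(t,U)$ in $\mathcal Z$. So this neighbourhood has a Lipschitz parametrization $p\mapsto(t(p),U(p))$ by a compact set $P\subset\mathbb R^d$.

Apply (8.2) at the point with parameter $p$. There is a vector $\xi\ne0$ such that
$$\xi\cdot(t(p')-t(p))=o(|p'-p|)\quad\text{as }p'\to p\text{ in }P.$$
So the Jacobian of a Lipschitz extension of $t(\cdot)$ vanishes at every density point of $P$ where it exists. By the area formula, $t(P)$ has measure zero. Finitely many such neighbourhoods cover $\mathcal Z$. Hence $a^t\notin\mathcal D_\eta$ for almost every small $t$.

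**Step 3: small states.** Let $\mathcal N$ be the set of $a$ for which (1.1) with $h_i=0$ has a nonzero segregated solution. This set is closed: normalize in $L^2$ and pass to a weak limit, which is bounded by Moser's estimate for subsolutions.

Steps 1 and 2, and the results they use, do not require $h_i>0$. Apply them with $h_i=((s-1)^+)^2$. If $a\in\mathcal N$, a small multiple of the homogeneous solution is a state for this nonlinearity. It is degenerate, because $u\in\ker\mathcal L_U$. So $\mathcal N$ is meagre, and hence nowhere dense by Baire's theorem.

If $a\notin\mathcal N$, there is $\eta>0$ such that all nonzero states with growth rates near $a$ have norm at least $\eta$. Otherwise, normalized states $U^n/\|U^n\|$ would accumulate at a nonzero homogeneous solution.

Let $\mathcal G$ be the set of $a\notin\mathcal N$ whose nonzero states are all nondegenerate. Near each $a\notin\mathcal N$, it coincides with the complement of some $\mathcal D_\eta$. So $\mathcal G$ is open and dense.

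For $a\in\mathcal G$, the compact set $\mathcal S(a)$ consists of isolated points, so it is finite. Part (a) follows from Corollary 2.2 and Theorem 2. Part (b) follows from (a) and Theorem 1. ∎

## 9. Proof of Theorem 4

Put $\ell_i=\pi/\sqrt{a_i}$, and choose $\ell$ with $\sum\ell_i<\ell<\sum\ell_i+\min\ell_i$. Let
$$\Omega=(\mathbb R/\ell\mathbb Z)\times(\mathbb R/\ell'\mathbb Z)^{N-1},\qquad(2\pi/\ell')^2>M.$$
Three disjoint slabs of widths greater than the $\ell_i$ show that $\Lambda(a)<0$.

**Reduction to the circle.** Let $V$ solve (LV), and let $\tilde V$ be its reflection in $\{x_2=c\}$. By (2.2), $d=|V-\tilde V|$ satisfies $-\Delta d\le Md$. It vanishes where $x_2=c$ or $x_2=c+\ell'/2$, so $d=0$ by the choice of $\ell'$. This holds for every $c$ and for each of $x_2,\dots,x_N$. So $V$ depends only on $x=x_1$.

Suppose that solutions $V^n$ converge to a full state $U$. By Step 2 of Section 4, every point is regular for $U$. Each component of $\{u_i>0\}$ is an arc longer than $\ell_i$. So there are exactly three arcs. After a reflection, their order is $1,2,3$.

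Put $P_i(s)=\int_0^sf_i$. The quantity $\frac12(u_i')^2+P_i(u_i)$ is constant on each arc, and $u_i-u_j$ is $C^1$ across each interface. So the slopes at the three zeros have a common modulus $p>0$.

**A balance law.** Cut the circle at the midpoints of the three arcs, obtaining intervals $I_{12},I_{23},I_{31}$. We drop the index $n$. By (6.1), the third species is $O(\kappa^{-2})$ near $I_{ij}$.

On $I_{ij}$ put $\phi=v_i-v_j$, $\mu=\min(v_i,v_j)$ and
$$\mathcal H_{ij}=\tfrac12(\phi')^2+P_i(\phi^+)+P_j(\phi^-).$$
Since $-\phi''=f_i(\phi^++\mu)-f_j(\phi^-+\mu)+O(\kappa^{-1})$, we have
$$\mathcal H_{ij}'=-\phi'\mu\,(a_i-a_j-2\phi)+O(\kappa^{-1}).$$
Near a cut point, both minority species are $O(\kappa^{-2})$. By their equations, their derivatives are $O(\kappa^{-1})$. So consecutive $\mathcal H_{ij}$ agree there up to $O(\kappa^{-1})$. Summing around the circle gives
$$\sum_{ij\in\{12,23,31\}}\int_{I_{ij}}\phi'\mu\,(a_i-a_j-2\phi)\,dx=O(\kappa^{-1}).\tag{9.1}$$

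**The interface layer.** We have $\phi\to u_i-u_j$ in $C^1(I_{ij})$. So $\phi$ has a unique zero $x_n$, with $\phi'(x_n)\to-p$ and $|\phi|\ge c|x-x_n|$. Put
$$\epsilon=(\kappa b_{ij}p)^{-1/3},\qquad y(t)=\frac{\mu(x_n+\epsilon t)}{\epsilon p}.$$
The equations for $v_i$ and $v_j$, and the jump of $\mu'$ at $x_n$, give
$$-y''+y(y+\rho)=(1+o(1))\,\delta_0,\qquad\rho(t)=\frac{|\phi(x_n+\epsilon t)|}{\epsilon p}+O(\epsilon^2).$$
Here $\rho\to|t|$ locally uniformly, and $\rho\ge c|t|-o(1)$.

Since $y'=o(1)$ at the endpoints, integration bounds $\int y^2+(1+|t|)y$, and then $\|y'\|_\infty$. So subsequences converge, locally uniformly and in $L^1$, to a nonnegative solution of
$$-y_*''+y_*(y_*+|t|)=\delta_0$$
that vanishes at infinity. This solution is unique by the maximum principle. Hence $c_*=\int y_*>0$ is the same at all three interfaces.

The integral over $I_{ij}$ in (9.1) therefore equals
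$$-c_*p^{4/3}\kappa^{-2/3}\big((a_i-a_j)b_{ij}^{-2/3}+o(1)\big).$$
Multiplying (9.1) by $\kappa^{2/3}$ and letting $n\to\infty$ contradicts (1.2). ∎
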